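\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\extp}{{\textstyle\bigwedge}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Iint}{\mathfrak I_{\mathrm{int}}}
\newcommand{\Ipen}{\mathfrak I_{\mathrm{pen}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fol}{Fol}
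\DeclareMathOperator{\IF}{IF}
\setlist[enumerate]{label=\roman*)}

\begin{document}

\title[Twisted forms and foliations on homogeneous varieties]{Twisted forms and codimension one foliations on arbitrary rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a rational homogeneous variety, embedded by any ample line bundle. We prove that every $p$-form on $X$ with values in $\cO_X(k)$, $k\geq p+1$, comes from the ambient projective space, and we obtain the analogous statement for all Schur functors of the cotangent bundle. The range of twists is optimal. This removes the cominuscule hypothesis from a theorem of Benedetti, Faenzi and Muniz and gives the equations of the spaces of codimension one foliations on $X$. The main step extends Kumar's theorem on Gaussian maps to forms of every degree. We also show that, on every cominuscule Grassmannian, the integrability equations in degree zero span all the quadrics through the variety of pencils, but that they do not always generate its ideal.
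\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold with a very ample line bundle $\cO_X(1)$. Put $V=H^0(\cO_X(1))$, so that $X$ lies in the space $\PP(V)$ of one-dimensional quotients of $V$. A distribution of codimension $p$ on $X$ is defined by a twisted $p$-form. To compare distributions on $X$ and on $\PP(V)$, one must therefore understand the restriction maps
\[
i_p^*\colon H^0(\Omega^p_{\PP(V)}(k))\longrightarrow H^0(\Omega^p_X(k)).
\]
A twisted $1$-form $\omega$ is integrable if $\omega\wedge d\omega=0$. Polarizing this condition gives a linear map
\[
\Psi_X\colon S^2H^0(\Omega^1_X(k))\longrightarrow H^0(\Omega^3_X(2k)),
\qquad \omega\cdot\omega\longmapsto\omega\wedge d\omega .
\]
The quadrics in the image of $\Psi_X^\vee$ define the scheme $\IF(X,k)\subset\PP(H^0(\Omega^1_X(k))^\vee)$ of integrable forms. Those with no zeros in codimension one make up the space of foliations $\Fol(X,k)$, and $d=k-2$ is called their degree. For instance, $\Fol(\PP(V),2)$ is the Grassmannian of pencils of hyperplanes, the pencil spanned by $f,g\in V$ corresponding to $f\,dg-g\,df$.

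Complete intersections were studied from this point of view in \cite{ACM}. Benedetti, Faenzi and Muniz \cite[Theorem A]{BFM} proved that, if $X$ is \emph{cominuscule}, then $i_p^*$ is surjective for $k\geq p+1$ and $\Psi_X$ is surjective for $k\geq 2$ (the twists are those of \cite[Theorem 3.4, Lemma 3.5]{BFM}). They also proved that $i_1^*$ embeds $\Fol(\PP(V),2)$ in $\Fol(X,2)$ when $\cO_X(1)$ generates the Picard group. For several cominuscule Grassmannians they identified these two spaces \cite[Theorem B]{BFM}. As an equality of sets, this was extended to all cominuscule Grassmannians by Benedetti, Kuster and Muniz \cite[Theorem A]{BKM}. Kuster \cite{Kus} treats the corresponding problem for adjoint varieties.

The proof of surjectivity in \cite{BFM} uses the complete reducibility of $\Omega^1_X$, which characterizes cominuscule varieties. We show that no hypothesis on the homogeneous variety is needed. Write $\Gamma^\tau$ for the Schur functor of a partition $\tau$, with $\Gamma^{(p)}=S^p$.

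\begin{MainTheorem}\label{thmA}
Let $X=G/P$ be any rational homogeneous variety, and let $X\subset\PP(V)$ be the embedding given by any ample line bundle $\cO_X(1)$, of weight $\lambda$.
\begin{enumerate}
\item The map $i_p^*\colon H^0(\Omega^p_{\PP(V)}(k))\to H^0(\Omega^p_X(k))$ is surjective for all $p\geq0$ and $k\geq p+1$. More generally, for every partition $\tau$ and every $k\geq|\tau|+\tau_1$, the restriction
\[
H^0\big((\Gamma^\tau\Omega^1_{\PP(V)})(k)\big)\longrightarrow H^0\big((\Gamma^\tau\Omega^1_X)(k)\big)
\]
is surjective.
\item For every $d\geq0$, the quadrics defining $\IF(X,d+2)$ are given by a $G$-equivariant injection
\[
\Psi_X^\vee\colon H^0(\Omega^3_X(2d+4))^\vee\hookrightarrow S^2H^0(\Omega^1_X(d+2))^\vee .
\]
\item The map $i_1^*$ induces a finite morphism $\pi\colon\Fol(\PP(V),2)\to\IF(X,2)$. It is an embedding if and only if all the coefficients of $\lambda$ in the basis of fundamental weights are at most $2$.
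\end{enumerate}
\end{MainTheorem}

For $k<|\tau|+\tau_1$ the source of the restriction map is zero by Bott's theorem. Hence item i) covers every twist for which there is something to restrict. The target can be nonzero just below this bound: the bundle $\Omega^p(p)$ is trivial on a quadric of dimension $p$.

For $p=1$, item i) follows from Wahl's conjecture on Gaussian maps \cite{Wah}, proved by Kumar \cite{Kum}. For $p\geq 2$ we know of no earlier general result outside the cominuscule case; the case $(p,k)=(3,4)$ on symplectic Grassmannians of lines is in \cite[\S6.1]{BFM}. We deduce item i) from a version of Kumar's theorem for forms of all degrees. For a character $\lambda$ of $P$, let $\cO(\lambda)$ be the associated line bundle. We write $\lambda\geq c$ if all the coefficients of $\lambda$ on the fundamental weights that generate the Picard group of $X$ are at least $c$.

\begin{MainTheorem}\label{thmB}
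Let $X=G/P$, let $p\geq1$, and let $\lambda\geq1$ and $\mu\geq p$ be characters of $P$. Then the Gaussian map
\begin{align*}
\Phi\colon\ker\Big(H^0(\cO(\lambda))\otimes H^0(\Omega^{p-1}_X(\mu))\to H^0(\Omega_X^{p-1}(\lambda+\mu))\Big)&\longrightarrow H^0(\Omega^p_X(\lambda+\mu)),\\
\textstyle\sum_i f_i\otimes\eta_i&\longmapsto\textstyle\sum_i df_i\wedge\eta_i,
\end{align*}
is surjective.
\end{MainTheorem}

Kumar's theorem is the case $p=1$. As in his work, we lift highest weight vectors, but we do not use his result. For simply laced groups the lifts are explicit. The other varieties are zero loci in simply laced ones, and we restrict forms to them.

Our last result concerns the equations in degree zero. Let $\Iint$ be the homogeneous ideal generated by the quadrics of Theorem \ref{thmA} ii) for $d=0$. Let $\Ipen\supset\Iint$ be the homogeneous ideal of the variety of pencils $\pi(\Fol(\PP(V),2))$. Most cases of \cite[Theorem B]{BFM} are proved by showing that these ideals are equal. For $G(3,n)$ they are shown to agree in degree two \cite[Theorem 4.5]{BFM}, and \cite[Question 7.1]{BFM} asks about all cominuscule Grassmannians.

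\begin{MainTheorem}\label{thmC}
Let $X\subset\PP(V)$ be a minimally embedded cominuscule Grassmannian.
\begin{enumerate}
\item We have $(\Iint)_2=(\Ipen)_2$.
\item If $X=G(m,2m)$ and $m$ is large enough, then $(\Iint)_m\neq(\Ipen)_m$.
\end{enumerate}
\end{MainTheorem}

Together with \cite[Theorem A]{BKM}, item ii) shows that $\Iint$ need not be radical. This is a statement about the affine cone; the projective scheme $\IF(X,2)$ depends only on the saturation of $\Iint$.

Section \ref{sec:bundles} contains two lemmas on sections of homogeneous bundles. We prove Theorem \ref{thmB} for simply laced groups in Section \ref{sec:sl}, and for the other groups in Section \ref{sec:other}. Theorem \ref{thmA} is deduced in Section \ref{sec:restr}, and Theorem \ref{thmC} is proved in Section \ref{sec:ideal}. Some questions are collected in Section \ref{sec:further}.

\section{Sections of homogeneous bundles}\label{sec:bundles}

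Let $G$ be a simply connected semisimple complex group, with a maximal torus and a set $R^+$ of positive roots. For $\gamma\in R^+$, choose root vectors $e_\gamma,f_\gamma$ of weights $\gamma,-\gamma$ with $[e_\gamma,f_\gamma]=\gamma^\vee$. For a weight $\xi$ and a simple root $\alpha$, we write
\[
\xi_\alpha=\langle\xi,\alpha^\vee\rangle .
\]
Let $U$ be the unipotent subgroup of the positive roots and $B$ the Borel subgroup of the \emph{negative} roots. Let $P\supset B$ be a parabolic subgroup with Levi factor $L$, and put $U_L=U\cap L$. We denote by $R_P$ the set of positive roots that are not roots of $L$, and by $I$ the set of simple roots in $R_P$. Thus $\lambda\geq c$ means that $\lambda_\alpha\geq c$ for all $\alpha\in I$.

A homogeneous bundle on $X=G/P$ is determined by its fibre at the base point $o$, which is a $P$-module. Its weights are by definition those of this fibre. Let $E_\nu$ be the irreducible bundle with $L$-dominant highest weight $\nu$. By Bott's theorem \cite{Bot}, $E_\nu$ has no cohomology if $\nu+\rho$ is singular, where $\rho$ is the sum of the fundamental weights. Otherwise its cohomology lies in one degree, the length of the Weyl group element that makes $\nu+\rho$ dominant. If $\nu$ is dominant, then $E_\nu$ is globally generated and $H^0(E_\nu)$ is the irreducible $G$-module $V_\nu$.

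We call a homogeneous bundle \emph{dominant} if all its weights $\xi$ satisfy $\xi_\alpha\geq0$ for all $\alpha\in I$. Its composition factors are then dominant bundles $E_\nu$, with $\nu$ dominant. Tensor products of dominant bundles are dominant.

\begin{Lemma}\label{lem:dom}
If $E$ and $E'$ are dominant, then $H^q(E)=0$ for $q>0$, and the multiplication $H^0(E)\otimes H^0(E')\to H^0(E\otimes E')$ is surjective.
\end{Lemma}

\begin{proof}
The vanishing follows from Bott's theorem. So $H^0$ is exact on dominant bundles, and we may assume that $E$ and $E'$ are irreducible. We now argue as in \cite[Lemma 3.2]{BFM}. The bundle $E\otimes E'$ is a direct sum of bundles $E_\nu$. If the multiplication were not surjective, its image would be killed by a nonzero $G$-map $H^0(E\otimes E')\to V_\nu$. By Schur's lemma this map comes from a bundle map $E\otimes E'\to E_\nu$. This is impossible, since the image generates $E\otimes E'$.
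\end{proof}

Let $E$ be a homogeneous bundle with fibre $F$. The orbit $U\cdot o$ is dense, so a $U$-invariant section of $E$ is determined by its value at $o$, which is fixed by $U_L$. To decide which values occur, we attach to a nonzero vector $w\in F$ of weight $\xi$ and a simple root $\alpha$ the integer
\[
o_\alpha(w)=\max\{m\mid f_\alpha^m w\neq0\}-\xi_\alpha ,
\]
and we set $o_\alpha(0)=-\infty$. It plays the role of a pole order along the Schubert divisor of $\alpha$. The next lemma is a form of a classical criterion, compare \cite{PRV}.

\begin{Lemma}\label{lem:pole}
The function $o_\alpha$ has the following properties.
\begin{enumerate}
\item We have $o_\alpha(w\otimes w')\leq o_\alpha(w)+o_\alpha(w')$, and likewise for exterior products. If $w$ and $w'$ have the same weight, then $o_\alpha(w+w')\leq\max(o_\alpha(w),o_\alpha(w'))$.
\item If $F$ is a $P$-submodule of a $G$-module, then $o_\alpha(w)=\max\{m\mid e_\alpha^mw\neq0\}$.
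\item If $w$ is fixed by $U_L$ and $o_\alpha(w)\leq0$ for all $\alpha\in I$, then $w$ is the value at $o$ of a $U$-invariant section of $E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item i) follows from the Leibniz rule, and item ii) from the representation theory of $\mathfrak{sl}_2$. In item iii), let $w\neq 0$ have weight $\xi$. For every simple root $\alpha$ we have $\xi_\alpha\geq0$ and $f_\alpha^{\xi_\alpha+1}w=0$. This is the hypothesis when $\alpha\in I$, and it follows from $e_\alpha w=0$ when $\alpha\notin I$. These relations present $V_\xi$ as a cyclic module over the Lie algebra spanned by the $f_\gamma$, see \cite[\S21.4]{Hum}. So there is a $B$-map $V_\xi\to F$ sending the highest weight vector to $w$. It is a $P$-map because $P/B$ is complete. Frobenius reciprocity turns it into a $G$-map $V_\xi\to H^0(E)$, and the image of the highest weight vector is the required section.
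\end{proof}

\section{Gaussian maps for simply laced groups}\label{sec:sl}

In this section all the simple factors of $G$ are of type $A$, $D$ or $E$.

\begin{Theorem}\label{thm:sl}
Theorem \ref{thmB} holds if $G$ is simply laced.
\end{Theorem}

The fibre $\fn$ of $\Omega^1_X$ has a basis $(\theta_\gamma)_{\gamma\in R_P}$, where $\theta_\gamma$ has weight $-\gamma$. For $S\subset R_P$, let $\theta_S$ be the exterior product of the $\theta_\gamma$ with $\gamma\in S$, in a fixed order, and put $\langle S\rangle=\sum_{\gamma\in S}\gamma$. If $\alpha$ is simple, then $\gamma_\alpha\in\{-1,0,1\}$ for every positive root $\gamma\neq\alpha$. Hence
\begin{equation}\label{eq:bound}
\langle S\rangle_\alpha\leq|S|+1,
\end{equation}
with equality if and only if $\alpha\in S$ and $\gamma_\alpha=1$ for all the other $\gamma\in S$. In that case $\alpha$ is the only simple root in $S$, since distinct simple roots pair nonpositively. So, for a given $S$, equality holds for at most one $\alpha$.

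Let $\lambda\geq1$, and let $M_\lambda$ be the kernel of the evaluation $V_\lambda\otimes\cO_X\to\cO(\lambda)$. Taking the differential at $x$ of a section that vanishes at $x$ defines a map of homogeneous bundles
\[
\delta\colon M_\lambda\longrightarrow\Omega^1_X(\lambda).
\]
The Gaussian map $\Phi$ is induced on global sections by
\begin{equation}\label{eq:gauss}
\delta\wedge\mathrm{id}\colon M_\lambda\otimes\Omega_X^{p-1}(\mu)\longrightarrow\Omega^p_X(\lambda+\mu).
\end{equation}
The fibre $M$ of $M_\lambda$ is the sum of the weight spaces of $V_\lambda$ other than the highest one. We write $1_\lambda$ for a generator of the fibre $\CC_\lambda$ of $\cO(\lambda)$. Note that $o_\alpha(1_\lambda)=-\lambda_\alpha$.

\begin{Lemma}\label{lem:split}
The map $\delta\colon M\to\fn\otimes\CC_\lambda$ has an $L$-equivariant right inverse $\theta_\gamma\otimes1_\lambda\mapsto\varphi_\gamma$ such that, for all $\alpha\in I$ and $\gamma\in R_P$:
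\begin{enumerate}
\item $o_\alpha(\varphi_\gamma)\leq1$, and $o_\alpha(\varphi_\gamma)=0$ unless $\gamma=\alpha$ or $\gamma-\alpha\in R_P$;
\item $o_\alpha(\theta_\gamma)\leq\max(\gamma_\alpha,0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $v\in V_\lambda$ be a highest weight vector. The line $\CC v$ is $L$-stable, so the vectors $f_\gamma v$ with $\gamma\in R_P$ span an $L$-submodule of $M$. By weights, $\delta(f_\gamma v)$ is a multiple of $\theta_\gamma\otimes1_\lambda$. It is nonzero because the section $e_\gamma f_\gamma v=\langle\lambda,\gamma^\vee\rangle v$ does not vanish at $o$. So $\delta$ maps this submodule isomorphically onto $\fn\otimes\CC_\lambda$, and we take the inverse. Then $\varphi_\gamma$ is a nonzero multiple of $f_\gamma v$.

For i) we use Lemma \ref{lem:pole} ii) and the equality $e_\alpha^mf_\gamma v=(\mathrm{ad}(e_\alpha)^mf_\gamma)v$. This vector vanishes for $m\geq2$: either $\gamma=\alpha$ and we use $e_\alpha v=0$, or $\mathrm{ad}(e_\alpha)^2f_\gamma=0$. For $m=1$ and $\gamma\neq\alpha$, it vanishes unless $\gamma-\alpha$ is a root. In that case it is a multiple of $f_{\gamma-\alpha}v$, which is zero if $\gamma-\alpha$ is a root of $L$.

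For ii), suppose that $f_\alpha^m\theta_\gamma\neq0$ with $m>0$. Then $\gamma+m\alpha$ is a root, so $m=1$ and $\gamma_\alpha=-1$.
\end{proof}

The \emph{shape} of a root is the list of its coefficients on the simple roots in $I$. The roots of shape zero are those of $L$. The vectors $\theta_\gamma$ with $\gamma$ of a given shape $\sigma$ span an $L$-submodule $\fn_\sigma$, and $\fn=\bigoplus_\sigma\fn_\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:sl}]
Since $\Phi$ is $G$-equivariant, it is enough to show that its image contains the $U$-invariant sections. These are determined by their values at $o$. By Lemma \ref{lem:pole} iii), it therefore suffices to do the following for $\omega$ in a spanning set of $(\extp^p\fn)^{U_L}$: lift $\omega\otimes1_{\lambda+\mu}$ along \eqref{eq:gauss} to a $U_L$-invariant weight vector $z$ such that $o_\alpha(z)\leq0$ for all $\alpha\in I$.

We may assume that $\omega$ is a nonzero weight vector, of weight $-\kappa$, and that it lies in one summand of the $L$-module
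\[
\extp^p\fn=\bigoplus_{\sum m_\sigma=p}\ \bigotimes_\sigma\extp^{m_\sigma}\fn_\sigma .
\]
It is a linear combination of vectors $\theta_S$ with $|S|=p$ and $\langle S\rangle=\kappa$. We choose a shape $\sigma$ with $m_\sigma>0$ as follows. If $\kappa_\alpha=p+1$ for some $\alpha\in I$, then $\alpha$ is unique and belongs to all these sets $S$, and we take the shape of $\alpha$. Otherwise we take any shape with $m_\sigma>0$.

Let $\iota_\gamma$ be contraction with the element of the dual basis corresponding to $\theta_\gamma$. Set
\[
z=\frac1{m_\sigma}\sum_{\gamma\text{ of shape }\sigma}\varphi_\gamma\otimes\iota_\gamma\omega\otimes1_\mu
\ \in\ M\otimes\extp^{p-1}\fn\otimes\CC_\mu .
\]
This vector is obtained from $\omega$ by the comultiplication $\extp^p\fn\to\fn\otimes\extp^{p-1}\fn$, the projection $\fn\to\fn_\sigma$ and the splitting of Lemma \ref{lem:split}. These maps are $L$-equivariant, so $z$ is a $U_L$-invariant weight vector. It lifts $\omega\otimes1_{\lambda+\mu}$, because the sum of the $\theta_\gamma\wedge\iota_\gamma\omega$ over the roots of shape $\sigma$ is $m_\sigma\omega$.

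Now fix $\alpha\in I$. The vector $z$ is a linear combination of terms $\varphi_\gamma\otimes\theta_{S\setminus\{\gamma\}}\otimes1_\mu$, where $S$ is as above and $\gamma\in S$ has shape $\sigma$. By Lemmas \ref{lem:pole} and \ref{lem:split} and the hypothesis $\mu_\alpha\geq p$, the value of $o_\alpha$ on such a term is at most
\[
o_\alpha(\varphi_\gamma)+\sum_{\beta\in S\setminus\{\gamma\}}\max(\beta_\alpha,0)-p .
\]
Each of the first $p$ summands is at most $1$, except that $\beta=\alpha$ contributes $2$. Suppose that the total is positive. Then $\alpha\in S\setminus\{\gamma\}$ and all the other summands equal $1$. In particular $\gamma\neq\alpha$ and $o_\alpha(\varphi_\gamma)=1$. Hence $\gamma-\alpha\in R_P$, and so $\gamma_\alpha=1$. It follows that $\kappa_\alpha=p+1$. By our choice of $\sigma$, the roots $\gamma$ and $\alpha$ then have the same shape, which contradicts $\gamma-\alpha\in R_P$. Thus $o_\alpha(z)\leq0$.
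\end{proof}

\section{Other homogeneous spaces}\label{sec:other}

Inequality \eqref{eq:bound} can fail for a short simple root. We get around this by embedding $X$ in a homogeneous space of a simply laced group.

\begin{Proposition}\label{prop:embed}
Let $X=G/P$ be a rational homogeneous variety. There exist a simply laced group $\wt G$, an embedding $X\subset Y=\wt G/\wt P$ and a homogeneous bundle $\cN$ on $Y$ with the following properties, where $\wt I$ is the set of simple roots that defines $\wt P$.
\begin{enumerate}
\item There is a bijection $\wt I\to I$ under which the line bundles of the fundamental weights of $Y$ restrict to those of $X$.
\item The normal bundle of $X$ is $\cN|_X$, and $\xi_\alpha\leq1$ for all weights $\xi$ of $\cN$ and all $\alpha\in\wt I$.
\item We have $H^q(Y,\cI_X\otimes E)=0$ for all $q>0$ and all dominant bundles $E$ on $Y$.
\end{enumerate}
\end{Proposition}

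It is enough to prove iii) for $E=E_\nu$ with $\nu$ dominant. It then says that $H^0(Y,E_\nu)\to H^0(X,E_\nu|_X)$ is surjective and that $E_\nu|_X$ has no higher cohomology. By the K\"unneth formula we may assume that $G$ is simple. If $G$ is simply laced, we take $Y=X$. The remaining types are treated in the next two subsections. We number the simple roots $\alpha_i$ and the fundamental weights $\varpi_i$ as in Bourbaki.

\subsection{Symplectic flag varieties}
In type $C_n$, the variety $X$ parameterizes flags of isotropic subspaces of $\CC^{2n}$ with dimensions in $I$. Let $Y$ be the variety of all flags with these dimensions. Let $r=\max I$, and let $\mathcal S$ be the tautological subbundle of rank $r$. Then $X$ is the zero scheme of the regular section of $\cN=\extp^2\mathcal S^\vee$ given by the symplectic form. Properties i) and ii) are clear.

For iii) we use a theorem of Brion \cite[Theorem 1]{Bri}: if the class of an irreducible subvariety $Z$ of a flag variety is a sum of distinct Schubert classes, then for every globally generated line bundle on the flag variety, restriction of sections to $Z$ is surjective and the higher cohomology on $Z$ vanishes.

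Let $Z$ be the preimage of $X$ in the variety of complete flags of $\CC^{2n}$. If $x_1,\dots,x_r$ are the Chern roots of $\mathcal S^\vee$, the class of $Z$ is $\prod_{i<j}(x_i+x_j)$. This is the Schur polynomial of the partition $(r-1,\dots,1,0)$, so it is a Schubert class. Hence $H^q(\cI_Z\otimes\cO(\nu))=0$ for $q>0$ and $\nu$ dominant. The derived direct image of $\cO(\nu)$ on $Y$ is $E_\nu$, so the projection formula gives iii).

\subsection{Types $B_n$, $F_4$ and $G_2$}
We use the following consequence of Bott's theorem.

\begin{Lemma}\label{lem:bott}
Let $E_\xi$ be an irreducible bundle on a homogeneous space of a simply laced group, and let $t\in\{1,2,3\}$. Suppose that $\xi_\alpha\geq-t$ for one simple root $\alpha$, and $\xi_\beta\geq-1$ for all the others. Then $H^q(E_\xi)=0$ for $q\geq t$.
\end{Lemma}

\begin{proof}
We may assume that $\zeta=\xi+\rho$ is regular and not dominant. Then $\zeta_\beta\geq1$ for $\beta\neq\alpha$, and $\zeta_\alpha\in\{-1,-2\}$. If $\zeta_\alpha=-1$, then $t\geq2$ and $s_\alpha\zeta$ is dominant.

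If $\zeta_\alpha=-2$, then $t=3$. The weight $s_\alpha\zeta$ has coordinate $2$ at $\alpha$, coordinates at least $-1$ at the neighbours of $\alpha$, and positive coordinates elsewhere. The neighbours of $\alpha$ are pairwise orthogonal. If two of them had coordinate $-1$, reflecting in both would give coordinate $0$ at $\alpha$, against regularity. So at most one has coordinate $-1$, and reflecting in it gives a dominant weight. In all cases fewer than $t$ simple reflections make $\zeta$ dominant.
\end{proof}

The variety $G_2/P_1$ is the quadric $B_3/P_1$, and $B_n/P_n$ is a spinor variety of type $D_{n+1}$. Also $B_2=C_2$. So we assume that $\alpha_2\in I$ in type $G_2$, and that $n\geq3$ and $I\neq\{\alpha_n\}$ in type $B_n$.

\subsubsection*{The embedding}
For $G$ of type $B_n$, $G_2$, $F_4$, let $\wt G$ be of type $D_{n+1}$, $D_4$, $E_6$ respectively. Then $G$ is the fixed subgroup of a diagram automorphism of $\wt G$. The simple roots of $G$ correspond to the orbits of simple roots of $\wt G$, and a fundamental weight of $\wt G$ restricts to the fundamental weight of its orbit. From now on all indices refer to $\wt G$. As representatives of the orbits we take the nodes
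\[
\{1,\dots,n\}\ \text{of } D_{n+1},\qquad \{1,2\}\ \text{of } D_4,\qquad\{1,2,3,4\}\ \text{of } E_6 .
\]
Let $\wt I$ be the set of representatives of the elements of $I$. Then $G\cap\wt P=P$, so $X$ embeds in $Y=\wt G/\wt P$, and i) holds. The group $\wt G$ has respectively $n$, $6$, $12$ more positive roots than $G$. Hence the codimension of $X$ is $n-\ell$, $6-\ell$, $12-\ell$, where $\ell$ is the difference between the numbers of positive roots of the two Levi factors. The values of $\ell$ are read off the Dynkin diagrams and listed in Table \ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$G$&$\wt I$&$\ell$&$J$&$W$&$\Lambda$\\\hline
$B_n$&$\max(\wt I\setminus\{n\})=r$&$n-r$&$\{r\}$&$V_{\varpi_1}$&$\varepsilon_1,\dots,\varepsilon_r$\\\hline
$G_2$&$2\in\wt I$&$2$&$\{2\}$&$V_{\varpi_1}\oplus V_{\varpi_3}$&$\varpi_1,\ \varpi_2-\varpi_1,\ \varpi_3,\ \varpi_2-\varpi_3$\\\hline
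$F_4$&$\{1\}$&$11$&$\{1\}$&$V_{\varpi_1}$&$\varpi_1$\\\hline
$F_4$&$\{3\},\ \{1,3\}$&$7$&$\{3\}$&$V_{\varpi_6}$&$w_0,\dots,w_4$\\\hline
$F_4$&$\{2\},\ \{1,2\}$&$6$&$\{2\}$&$V_{\varpi_6}$&$w_0,\dots,w_3,w_5,w_7$\\\hline
$F_4$&$\{2,3\},\ \{1,2,3\}$&$5$&$\{2,3\}$&$V_{\varpi_6}$&$w_0,\dots,w_5,w_7$\\\hline
$F_4$&$4\in\wt I$&$3$&$\{4\}$&$V_{\varpi_6}$&$w_0,\dots,w_8$\\\hline
\end{tabular}
\medskip
\caption{The data defining $\cN$}\label{tab}
\end{table}

\subsubsection*{The bundle}
The table also gives a subset $J\subset\wt I$, a $\wt G$-module $W$ with minuscule summands, and a set $\Lambda$ of weights of $W$. The weights of the vector representation of $D_{n+1}$ are written $\pm\varepsilon_i$, and for $E_6$ we put
\[
\begin{array}{lll}
w_0=\varpi_6,& w_1=\varpi_5-\varpi_6,& w_2=\varpi_4-\varpi_5,\\
w_3=\varpi_2+\varpi_3-\varpi_4,& w_4=\varpi_3-\varpi_2,& w_5=\varpi_1+\varpi_2-\varpi_3,\\
w_6=\varpi_1-\varpi_2-\varpi_3+\varpi_4,\quad& w_7=\varpi_2-\varpi_1,\quad& w_8=\varpi_4-\varpi_1-\varpi_2 .
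\end{array}
\]
In each row, $|\Lambda|$ equals the codimension of $X$ in $Y$.

Write a weight of a summand of $W$ as its highest weight minus $\sum_j n_j\alpha_j$. In the last row, $\Lambda$ is the set of weights with $n_4\leq1$. In the other rows it is the set of weights with $n_j=0$ for some $j\in J$. Hence the weight spaces with weights outside $\Lambda$ span a submodule $W'\subset W$ for the parabolic subgroup $\wt P_J\supset\wt P$ defined by $J$. Let $\cN$ be the homogeneous bundle with fibre $W/W'$. It is pulled back from $Y_J=\wt G/\wt P_J$ and generated by $W$. Its weights are the elements of $\Lambda$, whose coordinates are at most $1$.

It is classical that $G$ is the stabilizer in $\wt G$ of a vector $v\in W$, and that $v$ has a dense orbit under $\wt G$ and the rescalings of the summands of $W$. In type $B_n$, $v$ is a nonisotropic vector. In type $G_2$ it consists of a nonisotropic vector and a nonisotropic spinor. In type $F_4$ it is the unit of the exceptional Jordan algebra, or its trace form. Let $Z\subset Y$ be the zero scheme of the section of $\cN$ defined by $v$. No element of $\Lambda$ restricts to zero on the maximal torus of $G$. Hence $v\in W'$, that is, $o\in Z$. Since $G$ fixes $v$, we get $X\subset Z$. Since $v$ has a dense orbit, Bertini's theorem shows that $Z$ is smooth of pure codimension $|\Lambda|$.

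\subsubsection*{The vanishing}
We claim that, for every dominant weight $\nu$,
\begin{equation}\label{eq:koszul}
H^q\big(Y,\extp^a\cN^\vee\otimes E_\nu\big)=0\qquad\text{for } q\geq a\geq1 .
\end{equation}
The derived direct image of $E_\nu$ on $Y_J$ is the irreducible bundle with the same highest weight, so we may compute on $Y_J$. There, each composition factor of $\extp^a\cN^\vee\otimes E_\nu$ has the form $E_{\nu-\chi}$, where $\chi$ is a sum of $a$ distinct elements of $\Lambda$. The coordinates of $\nu-\chi$ outside $J$ are nonnegative.

For each $j\in J$, at most three elements of $\Lambda$ have coordinate $1$ at $j$. So $\chi_{\alpha_j}\leq\min(a,3)$. When $J=\{2,3\}$, the sum of the two coordinates is $2$ for $w_3$, $1$ for $w_7$ and $0$ for the other elements of $\Lambda$. So at most one of $\chi_{\alpha_2},\chi_{\alpha_3}$ exceeds $1$. In all cases Lemma \ref{lem:bott} applies with $t=\min(a,3)$, and \eqref{eq:koszul} follows.

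The Koszul resolution of $\cI_Z$ and \eqref{eq:koszul} give $H^q(\cI_Z\otimes E_\nu)=0$ for $q>0$. For $\nu=0$ this shows that $Z$ is connected. Since $Z$ is smooth and contains $X$, which has the same dimension, we have $Z=X$. This proves ii) and iii), and completes the proof of Proposition \ref{prop:embed}.\qed

\subsection{Restricting forms from $Y$}
Let $X\subset Y$ be as in Proposition \ref{prop:embed}. By item i) we may identify the characters of $P$ with those of $\wt P$, and the conditions $\lambda\geq c$ correspond to each other.

\begin{Corollary}\label{cor:restr}
For $1\leq j\leq s$, let $p_j\geq0$ be an integer and let $\mu_j\geq p_j+1$ be a character. Then the restriction
\[
H^0\Big(Y,\bigotimes_j\Omega^{p_j}_Y(\mu_j)\Big)\longrightarrow H^0\Big(X,\bigotimes_j\Omega_X^{p_j}(\mu_j)\Big)
\]
and the multiplication
\[
\bigotimes_jH^0\big(X,\Omega^{p_j}_X(\mu_j)\big)\longrightarrow H^0\Big(X,\bigotimes_j\Omega_X^{p_j}(\mu_j)\Big)
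\]
are surjective.
\end{Corollary}

\begin{proof}
The $p$-th exterior power of the conormal sequence is a resolution
\[
0\to S^p\cN^\vee|_X\to\cdots\to\big(S^b\cN^\vee\otimes\Omega_Y^{p-b}\big)|_X\to\cdots\to\Omega^p_Y|_X\to\Omega^p_X\to0 .
\]
Let $\mu\geq p+1$ and $\alpha\in\wt I$. By \eqref{eq:bound} and Proposition \ref{prop:embed} ii), every weight $\xi$ of $S^b\cN^\vee\otimes\Omega_Y^{p-b}(\mu)$ satisfies
\[
\xi_\alpha\geq\mu_\alpha-b-(p-b+1)\geq0 .
\]
So this bundle is dominant. Taking the tensor product over $j$, we obtain a finite resolution of $\bigotimes_j\Omega_X^{p_j}(\mu_j)$ by restrictions of dominant bundles. By Proposition \ref{prop:embed} iii) and Lemma \ref{lem:dom}, its terms have no higher cohomology and their sections extend to $Y$. The resolution therefore stays exact on global sections, and the first map is surjective. For the second map, apply Lemma \ref{lem:dom} on $Y$ to the dominant bundles $\Omega^{p_j}_Y(\mu_j)$ and restrict to $X$.
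\end{proof}

The proof also gives $H^q(\Omega^p_X(\mu))=0$ for $q>0$ and $\mu\geq p+1$. We refer to Manivel and Snow \cite{MS} for earlier vanishing theorems of this kind.

\begin{proof}[Proof of Theorem \ref{thmB}]
We have $\lambda+\mu\geq p+1$. By Corollary \ref{cor:restr}, every section of $\Omega^p_X(\lambda+\mu)$ is the restriction of a section of $\Omega^p_Y(\lambda+\mu)$. By Theorem \ref{thm:sl}, the latter can be written as $\sum df_i\wedge\eta_i$ with $\sum f_i\eta_i=0$. It remains to restrict the $f_i$ and the $\eta_i$ to $X$.
\end{proof}

\section{Forms and foliations under restriction}\label{sec:restr}

Let $X=G/P\subset\PP(V)$ be embedded by $\cO_X(1)=\cO(\lambda)$, with $\lambda\geq1$. Let $\widehat X\subset V^\vee$ be the cone over $X$ with its vertex removed, and let $R$ be the radial vector field. The sections of $\Omega^p_X(k)$ are the $p$-forms $\omega$ on $\widehat X$ that are homogeneous of degree $k$ and satisfy $\iota_R\omega=0$. For such a form, Cartan's formula reads $\iota_Rd\omega=k\omega$.

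\begin{proof}[Proof of Theorem \ref{thmA} i) and ii)]
We prove that $i_p^*$ is surjective for $k\geq p+1$ by induction on $p$. For $p=0$ this holds because $H^0(\cO_X(k))$ is irreducible.

Let $p\geq1$ and $\omega\in H^0(\Omega^p_X(k))$. Theorem \ref{thmB} applies with $\mu=(k-1)\lambda\geq p$. So $\omega=\sum df_i\wedge\eta_i$ on $\widehat X$, with $f_i\in V$ and $\eta_i\in H^0(\Omega_X^{p-1}(k-1))$. By induction the $\eta_i$ are restrictions of homogeneous polynomial forms on $V^\vee$. Hence $\omega$ is the restriction of a polynomial $p$-form $\Theta$, homogeneous of degree $k$. The form $\frac1k\iota_Rd\Theta$ is killed by $\iota_R$, so it is a section of $\Omega^p_{\PP(V)}(k)$. Its restriction is $\frac1k\iota_Rd\omega=\omega$.

Now let $\tau$ be a nonempty partition with columns of lengths $p_1,\dots,p_s$, so that $s=\tau_1$. If $k\geq|\tau|+\tau_1$, we can write $k=\sum k_j$ with $k_j\geq p_j+1$. Consider the composition
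\[
\bigotimes_jH^0(\Omega^{p_j}_{\PP(V)}(k_j))\to\bigotimes_jH^0(\Omega^{p_j}_X(k_j))\to H^0\Big(\bigotimes_j\Omega_X^{p_j}(k_j)\Big)\to H^0\big((\Gamma^\tau\Omega^1_X)(k)\big).
\]
We have just shown that the first map is surjective, and the second is surjective by Corollary \ref{cor:restr}. So is the third, because the functor $\Gamma^\tau$ is a direct summand of $\bigotimes_j\extp^{p_j}$. By naturality the composition factors through $H^0((\Gamma^\tau\Omega^1_{\PP(V)})(k))$. This proves i).

For ii) we may assume that $\dim X\geq3$. We have $\Psi_X\circ S^2i_1^*=i_3^*\circ\Psi_{\PP(V)}$. The map $\Psi_{\PP(V)}$ is surjective by \cite[Lemma 2.5]{BFM}, and $i_3^*$ is surjective because $2d+4\geq4$. Hence $\Psi_X$ is surjective and $\Psi_X^\vee$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} iii)]
Let $K$ be the kernel of $i_1^*\colon\extp^2V\to H^0(\Omega^1_X(2))$. The map $\pi$ is the projection of the Grassmannian of pencils from $K$. If $f,g\in V$ are independent, then $g/f$ is not constant on $X$. So $K$ has no element of rank $2$, and $\pi$ is a finite morphism. The secant variety of the Grassmannian consists of the bivectors of rank at most $4$. Therefore, as in \cite[Proposition 2.8]{BFM}, $\pi$ is an embedding if and only if $K$ has no element of rank $4$.

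Suppose first that $\lambda_\alpha\geq3$ for some $\alpha$. Choose independent sections $a,b$ of $\cO(\varpi_\alpha)$ and a nonzero section $h$ of $\cO(\lambda-3\varpi_\alpha)$. Then
\[
ha^3\wedge hb^3-3\,ha^2b\wedge hab^2
\]
has rank $4$. It lies in $K$, since both terms map to $3h^2a^2b^2(a\,db-b\,da)$.

Suppose now that $\lambda_\alpha\leq2$ for all $\alpha$, and that $f\,dg-g\,df=f'dg'-g'df'$ on $X$ for independent $f,g,f',g'\in V$. Then $g/f$ and $g'/f'$ are algebraically dependent. Since $X$ is rational, L\"uroth's theorem shows that the algebraic closure of $\CC(g/f)$ in $\CC(X)$ is a field $\CC(t)$. Write $t=b/a$, where $a,b$ are sections of a line bundle $\cO(\nu)$ with no common divisorial zero.

Write $g/f=q(a,b)/r(a,b)$, with $q,r$ coprime binary forms of degree $e\geq1$. Then $f=h\,r(a,b)$ and $g=h\,q(a,b)$ for a section $h$ of $\cO(\lambda-e\nu)$. The weights $\nu\neq0$ and $\lambda-e\nu$ are dominant, so $e\leq2$. We have
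\[
f\,dg-g\,df=h^2\,w(a,b)\,(a\,db-b\,da),
\]
where the binary form $w$, of degree $2e-2$, defines the ramification divisor of $q/r$. Since $e\leq2$, it has no multiple factor. Define $e',h',w'$ in the same way from $f',g'$. The rational function $u=h'a^{e'}/(ha^e)$ satisfies
\[
u^2=w(1,t)/w'(1,t).
\]
So $u$ is algebraic over $\CC(t)$, and hence belongs to $\CC(t)$. Thus the divisors of $w$ and $w'$ on $\PP^1$ are congruent modulo $2$. They are reduced, so they are equal. It follows that $e=e'$ and that $u$ is constant. But then $f,g,f',g'$ all lie in $h\cdot S^e\langle a,b\rangle$, which has dimension at most $3$. This is a contradiction.
\end{proof}

\section{The ideal of pencils on cominuscule Grassmannians}\label{sec:ideal}

In this section $X\subset\PP(V)$ is a minimally embedded cominuscule Grassmannian. Put $A=V^\vee$ and $W=H^0(\Omega^1_X(2))$. The bundle $\Omega_X^1$ is irreducible, so $W$ is an irreducible quotient of $\extp^2V$, and $W^\vee\subset\extp^2A$.

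\subsection{Quadrics}
Here it is convenient to reverse the sign convention for roots, so that $B$ is the Borel subgroup of the positive roots. Then $A$ has highest weight $\varpi=\varpi_\alpha$, and its highest weight vector $x_0$ represents the point $o$. The coefficient of $\alpha$ gives a grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, in which $\fg_1$ is abelian and is an irreducible $L$-module. There is a compatible grading $A=\bigoplus_{j\geq0}A_j$, with $A_j=\fg_{-1}^jx_0$. The tangent space of $\widehat X$ at $x_0$ is $\widehat T=A_0\oplus A_1$.

\begin{Lemma}\label{lem:four}
Every $B$-stable subspace $\fa\subset A$ of dimension $4$ satisfies $x_0\in\fa\subset\widehat T$.
\end{Lemma}

\begin{proof}
The subspace $\fa$ is graded, and it contains $\CC x_0$, the only $B$-stable line of $A$. For $j>0$, no nonzero vector of $A_j$ is killed by $\fg_1$. Indeed, such vectors form an $L$-module, whose highest weight vectors would be highest weight vectors for $G$. So if $\fa\not\subset\widehat T$, then $\fa$ contains a nonzero vector $u\in A_2$.

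Consider the symmetric bilinear form $(y,y')\mapsto yy'u\in A_0$ on $\fg_1$. It is nonzero by the same remark. Its rank is at most $\dim\fg_1u\leq\dim(\fa\cap A_1)\leq2$. So the associated quadric is a union of at most two hyperplanes. On the other hand, $e_\alpha^2$ kills $A_2$, because $\varpi-2\alpha$ is not a weight of $A$. Hence the quadric contains the orbit $L\cdot e_\alpha$. This is impossible, since that orbit is irreducible and spans $\fg_1$.
\end{proof}

The next proof adapts Kostant's argument \cite{Kos} on the largest eigenvalue of the Casimir operator on $\extp^k\fg$.

\begin{proof}[Proof of Theorem \ref{thmC} i)]
The quadrics through the Grassmannian of pencils are the Pl\"ucker quadrics $\extp^4A\subset S^2\extp^2A$. So $(\Ipen)_2$ is the $G$-module
\[
C=\extp^4A\cap S^2W^\vee .
\]
The map $\Psi_{\PP(V)}$ is, up to a scalar, the multiplication $S^2\extp^2V\to\extp^4V$, see \cite[Remark 2.6]{BFM}. Hence $(\Iint)_2\subset C$ consists of the linear forms on $\extp^4V=H^0(\Omega^3_{\PP(V)}(4))$ that factor through $i_3^*$. Evaluating a restricted form at $o$ on three tangent vectors, we see that
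\begin{equation}\label{eq:tangent}
x_0\wedge\extp^3\widehat T\subset(\Iint)_2 .
\end{equation}
In the same way, $x_0\wedge\widehat T\subset W^\vee$.

Recall that the Casimir eigenvalue of $V_\nu$ is strictly increasing in the dominant weight $\nu$, for the order defined by the positive roots. Every weight of $\extp^2A$ is at most $2\varpi-\alpha$, which is the weight of $x_0\wedge f_\alpha x_0\in W^\vee$. So the irreducible module $W^\vee$ has the largest Casimir eigenvalue in $\extp^2A$.

Let $c$ be the Casimir eigenvalue of $A$, and write the Casimir operator of $A\otimes A$ as $2c+2D$. Let $b$ be the largest eigenvalue of $D$ on $\extp^2A$. Then $D=b$ on $W^\vee$. On $A^{\otimes4}$ the Casimir operator is $\mathrm{Cas}=4c+2\sum_{i<j}D_{ij}$, where $D_{ij}$ acts on the factors $i$ and $j$. These operators are self-adjoint for a Hermitian product invariant under a maximal compact subgroup. For $z\in\extp^4A\subset\extp^2A\otimes\extp^2A$, antisymmetry gives
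\[
\langle\mathrm{Cas}\,z,z\rangle=4c\,|z|^2+12\,\langle D_{12}z,z\rangle\leq(4c+12b)\,|z|^2 .
\]
Equality holds for $z\in C$, since $C\subset W^\vee\otimes W^\vee$. Hence $C$ lies in the eigenspace of the largest Casimir eigenvalue of $\extp^4A$.

Let $z\in C$ be a highest weight vector, of weight $\nu$. Then $\nu$ is maximal among the weights of $\extp^4A$, so every vector of weight $\nu$ in $\extp^4A$ is a highest weight vector. Write $z$ as a sum of nonzero products $a_1\wedge\dots\wedge a_4$ of weight vectors, each product being of weight $\nu$. Each of them defines a $B$-stable subspace of dimension $4$. By Lemma \ref{lem:four} and \eqref{eq:tangent}, they all lie in $(\Iint)_2$. So the $G$-module $(\Iint)_2$ contains all the highest weight vectors of $C$, and it equals $C$.
\end{proof}

\subsection{Equations of higher degree}
The second assertion follows from a comparison of Hilbert functions.

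\begin{proof}[Proof of Theorem \ref{thmC} ii)]
Let $X=G(m,2m)$ and $N=\dim V=\binom{2m}{m}$. By Weyl's dimension formula, the irreducible representation of $\mathrm{GL}_{n}$ whose diagram has columns of lengths $c_1\geq\dots\geq c_r$ has dimension
\[
\prod_{i<j}(c_i-c_j+j-i)\ \prod_{i=1}^r\binom{n+r-1}{c_i+r-i}\frac{(n+i-1)!}{(n+r-1)!}.
\]
If $n=2m$, and if $r$ and the differences $c_i-m$ are fixed, this is $O(N^rm^{-r(r-1)/2})$ as $m\to\infty$.

By \cite[Lemma 4.1]{BFM}, the module $W$ has two columns, of lengths $m+1$ and $m-1$. By the same lemma, $H^0(\Omega^3_X(4))$ is a sum of three modules with four columns each, all of length between $m-3$ and $m+3$. Therefore
\[
w:=\dim W=\frac{3m^2(2m+1)}{(m+1)^2(m+2)^2}\,N^2\sim\frac{6N^2}{m},
\qquad q:=\dim(\Iint)_2=O(N^4m^{-6}).
\]
Since $\Iint$ is generated by quadrics, we have
\[
\dim(\Iint)_m\leq q\dim S^{m-2}W\leq\frac{qm^2}{w^2}\dim S^mW,
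\]
and $qm^2/w^2=O(m^{-2})$. For large $m$ it follows that
\[
\dim S^mW^\vee/(\Iint)_m\geq\frac12\dim S^mW\geq\frac{w^m}{2\,m!}.
\]
On the other hand, $S^mW^\vee/(\Ipen)_m$ embeds in the degree $m$ part of the coordinate ring of the Grassmannian of pencils, which is $\Gamma^{(m,m)}A\subset S^mA\otimes S^mA$. So its dimension is at most $(N+m)^{2m}/(m!)^2$. The ratio of these two bounds is
\[
\frac{m!}{2}\Big(\frac{w}{(N+m)^2}\Big)^m\geq\frac12\Big(\frac{mw}{\mathrm e\,(N+m)^2}\Big)^m .
\]
The expression in the last parentheses tends to $6/\mathrm e>1$. Hence the two quotients have different dimensions for large $m$.
\end{proof}

\section{Further directions}\label{sec:further}

The method also reaches some varieties that are not homogeneous.

\begin{Remark}
Let $Y$ be a minimally embedded homogeneous space of Picard number one under a simply laced group. Let $X\subset Y$ be a smooth transverse linear section of positive dimension and of codimension $c\leq3$. By Lemma \ref{lem:bott}, the vanishing \eqref{eq:koszul} holds for $\cN=\cO_Y(1)^{\oplus c}$. So Proposition \ref{prop:embed} ii) and iii) hold, and the proof of Corollary \ref{cor:restr} applies unchanged. Restricting first to $Y$ and then to $X$, we obtain items i) and ii) of Theorem \ref{thmA} for $X$, without the assertion of equivariance.
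\end{Remark}

Theorem \ref{thmA} extends an integrable form to a form on $\PP(V)$, but it does not say that the extension can be chosen integrable. That problem involves the kernels of the restriction maps. In the lowest twist these kernels form an ideal of the exterior algebra of $V$, namely the ideal of constant forms that vanish on $\widehat X$.

\begin{Question}
In which degrees is the kernel of the surjection $\bigoplus_{p\geq0}\extp^{p+1}V\to\bigoplus_{p\geq0}H^0(\Omega^p_X(p+1))$ generated?
\end{Question}

Our proof of Theorem \ref{thmC} ii) is asymptotic, and it produces no explicit equation of higher degree.

\begin{Question}
For which cominuscule Grassmannians does $\Iint=\Ipen$ hold? Does it hold for $G(3,n)$?
\end{Question}

\end{document}
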